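\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{\bf The density of states of 1D random band matrices\\ via a contraction in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Disertori, Lohmann and Sodin proved that the density of states of one-dimensional Gaussian band matrices with variance profile $(-W^2\Delta+1)^{-1}$ is within $O(W^{-2})$ of the semicircle density at every bulk energy, and that the finite volume correction is $O(1/N)$.

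We give a short self-contained proof of this theorem and of the accompanying decay and analyticity bounds. On one fixed rotated contour, the transfer operator is an $L^2$ contraction for all bulk energies $E\ge0$. A Dyson equation removes the singularity of the observable, after which a Gaussian with a single cubic correction approximates the top eigenfunction well enough. Grassmann integration is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Band matrices}
Let $\Delta_N$ be the discrete Laplacian on $\{1,\dots,N\}$ with Neumann boundary conditions. For a bandwidth $W\ge 2$, put
\[
J=-W^2\Delta_N+1,\qquad S=J^{-1}.
\]
The matrix $S$ is symmetric and stochastic, and its entries decay exponentially on the scale $W$. We study the centred Gaussian Hermitian matrix $H_N$ with
\[
\E\,(H_N)_{xy}\overline{(H_N)_{x'y'}}=\delta_{xx'}\delta_{yy'}S_{xy},
\]
and the operator $H$ on $\ell^2(\mathbb Z)$ defined in the same way from the Laplacian on $\mathbb Z$. Matrices of this kind change from localized to delocalized behaviour at $W\approx\sqrt N$. This was predicted in \cite{FM} and has been proved, for various ensembles, in \cite{YY,ER,Dr}.

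\paragraph{Density of states}
For $\Im z>0$ let $G=(z-H_N)^{-1}$ and
\[
g_N(z)=\frac1N\,\E\Tr G,\qquad g(z)=\E\,(z-H)^{-1}_{00}.
\]
The densities of states in finite and infinite volume are
\[
\rho_N(E)=-\frac1\pi\Im g_N(E+i0),\qquad \rho(E)=-\frac1\pi\Im g(E+i0).
\]
By \cite{BMP,MPK}, $\rho$ converges weakly as $W\to\infty$ to $\rho_{\rm s.c.}(E)=\frac1{2\pi}\sqrt{(4-E^2)_+}$.

\paragraph{Pointwise estimates}
For the analogous model in dimensions three and two, pointwise convergence was obtained in \cite{DPS} and \cite{DL} by supersymmetry and cluster expansions. In dimension one, M.~and T.~Shcherbina \cite{SS} used a transfer operator to show that $|\rho_N(E)-\rho_{\rm s.c.}(E)|\le C/W$ when $|E|\le\sqrt{32/9}$ and $N\ge CW\log W$. More recently, the densities of states of block band matrices were controlled in \cite{FZ,GR}, with the local laws of \cite{YY,ER} as input.

The sharpest results we know for the present model are the following two theorems of Disertori, Lohmann and Sodin \cite{DLS}. Our purpose is to give a simpler proof of them. Here and below $C$ and $c$ are positive constants which depend only on $E$, locally uniformly in $(-2,2)$, and need not be the same at each occurrence.

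\begin{thm}\label{thm1}
Let $|E|<2$ and $N\ge CW\log W$. Then
\[
|\rho_N(E)-\rho(E)|\le \frac CN,\qquad |\rho(E)-\rho_{\rm s.c.}(E)|\le\frac{C}{W^2}.
\]
\end{thm}

\begin{thm}\label{thm2}
Under the same assumptions:
\begin{enumerate}
\item at $z=E+i0$, for all $x\neq y$,
\[
|\E\, G_{xy}G_{yx}|\le \frac CW\,e^{-c|x-y|/W};
\]
\item $\rho_N$ is analytic near $E$, and $|\partial_E^n\rho_N(E)|\le C^n n!\,W^{n-1}$ for all $n\ge1$.
\end{enumerate}
\end{thm}

\begin{rem}
The condition $x\ne y$ is omitted in the arXiv version of \cite{DLS}, but it is necessary; see Remark~\ref{rem:diag}.
\end{rem}

\paragraph{The method}
The framework is that of \cite{DLS}. We use the dual integral of \cite{DPS}, the $2\times2$ transfer matrix of \cite{SS}, and its reduction by supersymmetry to a scalar operator, which is due to Constantinescu \cite{Con} and to \cite{DLS}. We rederive these by ordinary Gaussian calculus. Also taken from \cite{DLS} is the idea of guessing the top eigenfunction as a polynomial times a Gaussian and correcting it by a geometric series. The analysis is shortened by three observations.

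\emph{One contour suffices.} A rotation of the bosonic variable by about $\pi/6$ was used for the GUE in \cite{Dis}; see also \cite{DS} for rotated transfer operators. The rotation is set aside in \cite{DLS} because it destroys self-adjointness. However, the rotated heat kernel is a Fourier multiplier, so in $L^2$ it can be replaced by its modulus. The spectral gap then follows from the bosonic variable alone. This replaces the two-well localization in \cite{DLS}, as well as the further contour deformation and the Laplace analysis of powers of the operator used there for $|E|>\sqrt{32/9}$.

\emph{The observable can be made bounded.} Both $\E G_{xx}$ and $\sum_yS_{xy}\E G_{yy}$ are given by integrals with a singular kernel. The singularity cancels in the combination which appears in the Dyson equation. As a result all estimates can be done in $L^2$, and the fifth order ansatz of \cite{DLS}, with thirteen coefficients, is replaced by a cubic ansatz with one coefficient.

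\emph{Gaussians describe the boundary layer.} Comparing the first $W$ iterates of the transfer operator with explicit Gaussians gives the rate $1/N$ directly.

\paragraph{Plan of the paper}
Section~\ref{alg} expresses the averages of interest through the transfer operator. Section~\ref{ana} shows that this operator is a contraction and locates its fixed point. The theorems are deduced in Section~\ref{prf}.

\section{Algebra for the DOS}\label{alg}

Since $H_N$ and $-H_N$ have the same law, and likewise for $H$, we may assume that $E=2\cos\alpha$ with $0<\alpha\le\pi/2$. Throughout, $z$ lies in the disc
\begin{equation}\label{disc}
|z-E|\le c_0/W,
\end{equation}
where $c_0=c_0(E)$ is small. Let $m=m(z)$ be the holomorphic solution of $m+1/m=z$ with $m(E)=e^{-i\alpha}$, and put $\mu=1-m^2$. Then $\rho_{\rm s.c.}(E)=-\Im m(E)/\pi$.

\subsection{Integral representation}

A bold letter stands for the diagonal matrix formed from the corresponding vector. The next formula is the generating function behind \cite[Lemma 1]{DPS}.

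\begin{lemma}\label{le:dual}
Let $w_x,z_x\in\C$ with $\Im z_x>0$, and let $a,b\in\R^N$ be independent centred Gaussian vectors with covariance $S$. Then
\begin{equation}\label{dual}
Z:=\E\,\frac{\det(\mathbf w-H_N)}{\det(\mathbf z-H_N)}
=\E\,\frac{\det\big(\mathbf w-i\mathbf b-S(\mathbf z-\mathbf a)^{-1}\big)}{\det(\mathbf z-\mathbf a)}.
\end{equation}
\end{lemma}

\begin{proof}
First, for every complex matrix $A$,
\begin{equation}\label{matching}
\E\det(A-H_N)=\E\det(A-i\mathbf b),
\end{equation}
a relative of the matching polynomial identity of \cite{GG}. Indeed, with $\partial_{xy}=\partial/\partial A_{xy}$, the two sides are obtained by applying $\exp(\frac12\sum S_{xy}\partial_{xy}\partial_{yx})$ and $\exp(-\frac12\sum S_{xy}\partial_{xx}\partial_{yy})$ to the polynomial $\det A$. They agree because $(\partial_{xy}\partial_{yx}+\partial_{xx}\partial_{yy})\det A=0$.

Next, write $\det(\mathbf z-H_N)^{-1}=(i\pi)^{-N}\int_{\C^N}e^{i\varphi^*\mathbf z\varphi-iX}\ud\varphi$ with $X=\varphi^*H_N\varphi$. We have
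\[
\E\, X(H_N)_{xy}=\varphi_xS_{xy}\bar\varphi_y,\qquad 
\E X^2=\sum_{x,y}S_{xy}|\varphi_x|^2|\varphi_y|^2=\E(\varphi^*\mathbf a\varphi)^2 .
\]
Completing the square in $H_N$, and then using \eqref{matching} and conjugation by $\boldsymbol\varphi$, we get
\[
\E\, e^{-iX}\det(\mathbf w-H_N)
=e^{-\E X^2/2}\,\E\det(\mathbf w-H_N+i\boldsymbol\varphi S\bar{\boldsymbol\varphi})
=\E\, e^{-i\varphi^*\mathbf a\varphi}\det(\mathbf w-i\mathbf b+iS|\boldsymbol\varphi|^2).
\]
The last determinant is affine in each $|\varphi_x|^2$. Integration over $\varphi_x$ therefore produces the factor $(z_x-a_x)^{-1}$ and replaces $i|\varphi_x|^2$ by $-(z_x-a_x)^{-1}$.
\end{proof}

\paragraph{Choice of the contour}
Let $\Im z>0$ and let all $z_x$ be close to $z$. Substitute $a_x=m+s_x$ and $ib_x=m+t_x$. Translate the contours so that $s_x\in\R$ and $t_x\in i\R$, and then rotate all the $s_x$ together by the angle $-\pi/6$. The Gaussian factor decays throughout, and the poles $s_x=z_x-m\approx e^{i\alpha}$ are not met. Each pair $\lambda_x=(s_x,t_x)$ now ranges over
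\[
\Sigma=\big\{\lambda=(s,t)=(e^{-i\pi/6}\xi,\,i\eta):\ \xi,\eta\in\R\big\},\qquad \ud\lambda=\frac{\ud s\ud t}{2\pi i}.
\]
On $\Sigma$ we use the notation
\[
\Lambda=s-t,\qquad p_j=s^j-t^j,\qquad D=\partial_s+\partial_t,\qquad \Omega_\nu=e^{-\nu p_2/2},\qquad \Gamma=e^{-p_2/2-m\Lambda}.
\]
Note that $|\Lambda|\ge c|\lambda|$, $|1-ms|\ge c(1+|s|)$ and $|\Gamma|\le Ce^{-c|\lambda|^2}$. The joint density of $a$ and $b$ contains a factor $\det J$, which we absorb into the numerator of \eqref{dual}. This gives
\begin{equation}\label{chain}
Z=\int_{\Sigma^N}\det\big(-W^2\Delta_N\boldsymbol\phi+\boldsymbol\psi\big)\prod_{x=1}^{N-1}\Omega_{W^2}(\lambda_{x+1}-\lambda_x)\prod_{x=1}^N\ud\lambda_x,
\end{equation}
where the functions
\[
\phi_x=\frac{w_x-m-t}{z_x-m-s}\,\Gamma,\qquad \psi_x=\phi_x-\frac{\Gamma}{(z_x-m-s)^2}
\]
are evaluated at $\lambda_x$.

\subsection{Transfer operator}

Let $P$ be the heat operator $Pf(\lambda)=W^2\int_\Sigma\Omega_{W^2}(\lambda-\lambda')f(\lambda')\ud\lambda'$. To keep track of pairs of functions we use a commuting symbol $\tau$ with $\tau^2=0$, which plays the part of the product of two Grassmann variables in \cite{DLS}. For $F=\phi+\tau\psi$ put
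\[
BF=F+W^{-2}\psi,\qquad \langle F\rangle=\int_\Sigma\psi\ud\lambda ,
\]
and let $F_x=\phi_x+\tau\psi_x$.

Let $M_k$ be the determinant in \eqref{chain} for a chain of length $k$, and let $M_k^+$ be the leading $k\times k$ minor for a longer chain. Set $M_0=0$ and $M_0^+=1$. Linearity in the last column gives
\[
M_k=\psi_kM_{k-1}^++W^2\phi_kM_{k-1},\qquad M_k^+=M_k+W^2\phi_kM^+_{k-1}.
\]
In other words, $X_k=W^{-2k}(M_k^++\tau W^2M_k)$ obeys $X_k=B(F_kX_{k-1})$, and $W^{-2(N-1)}M_N$ is the coefficient of $\tau$ in $F_NX_{N-1}$. Hence $Z=\langle F_N\,PB\,F_{N-1}\cdots PB\,F_1\rangle$, where each operator acts on everything to its right. The bilinear form $\langle F\,PB\,F'\rangle$ is symmetric, so for every $x$
\begin{equation}\label{twosided}
Z=\big\langle F_x\cdot(PB\,F_{x-1}\cdots PB\,F_1)\cdot(PB\,F_{x+1}\cdots PB\,F_N)\big\rangle .
\end{equation}

Call $f$ \emph{admissible} if $f=f(0)+\Lambda h$, where $h$ is tempered, that is, smooth on $\Sigma$ with all derivatives of polynomial growth. For such $f$ define
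\[
[f]=f-\tau\frac{Df}{\Lambda}=f-\tau Dh,\qquad \cP f=f(0)+\Lambda Ph .
\]
Products and $\cP$ preserve admissibility. A tempered function which, near the origin, is holomorphic in $(s,t)$ and constant on $\{s=t\}$ is admissible. The next lemma contains all the supersymmetry we need.

\begin{lemma}\label{le:susy}
For admissible $f,f'$ one has $[f][f']=[ff']$ and $PB[f]=[\cP f]$. If in addition $f$ is a Schwartz function and $\omega$ is tempered, then
\begin{equation}\label{pompeiu}
\langle\omega[f]\rangle=\omega(0)f(0)+\int_\Sigma\frac{D\omega}{\Lambda}\,f\ud\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the Leibniz rule. Since $D\Omega_{W^2}=-W^2\Lambda\Omega_{W^2}$, we have $P\Lambda=\Lambda P+W^{-2}DP$. Therefore
\[
PB[f]=P\big(f(0)+\Lambda h-W^{-2}Dh\big)-\tau PDh=f(0)+\Lambda Ph-\tau DPh=[\cP f].
\]
Finally, $\zeta=\Lambda$ is a complex coordinate on $\Sigma$ in which $D\phi\ud\lambda=\pi^{-1}\partial_{\bar\zeta}\phi\ud^2\zeta$. The Cauchy--Pompeiu formula thus reads $-\int\Lambda^{-1}D\phi\ud\lambda=\phi(0)$. Taking $\phi=\omega f$ gives \eqref{pompeiu}.
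\end{proof}

When $w_x=z_x$ we have $F_x=[\phi_x]$. When moreover $z_x=z=m+1/m$, the function $\phi_x$ equals
\[
e^{-V}:=\frac{1-mt}{1-ms}\,\Gamma=e^{-v(s)+v(t)},\qquad v(s)=\frac{s^2}2+ms+\log(1-ms).
\]
Define the transfer operator $\cT$, the operator $K$ and the iterates $f_k$ by
\[
\cT f=\cP(e^{-V}f),\qquad Kh=P(e^{-V}h),\qquad f_k=\cT^k1 .
\]
Then $f_k(0)=1$ and
\begin{equation}\label{intertwine}
\cT(f+\Lambda h)=\cT f+\Lambda Kh .
\end{equation}

\subsection{Formulas for the Green's function}

Put
\[
\chi=\frac{m^2\,\Gamma}{(1-ms)^2},\qquad 
Q=\frac{\chi-m^2e^{-V}}{\mu\Lambda}=\frac{m\chi}{\mu}\cdot\frac{s+t-mst}{s-t}.
\]
Both functions are bounded by $Ce^{-c|\lambda|^2}$; in particular, $Q$ is bounded near the origin.

\begin{prop}\label{prop:rep}
For $z$ in the disc \eqref{disc} with $\Im z>0$,
\begin{align}
g_N(z)&=m+\frac1N\sum_{x=1}^N\int_\Sigma Q\,f_{x-1}f_{N-x}\ud\lambda,\label{repg}\\
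\E\, G_{xy}G_{yx}&=\int_\Sigma\chi f_{x-1}\cdot K^{y-x-1}P(\chi f_{N-y})\ud\lambda\qquad(x<y).\label{repGG}
\end{align}
\end{prop}

The right-hand sides are holomorphic in the whole disc, and we use them to continue the left-hand sides across the real axis.

\begin{proof}
At $\mathbf w=\mathbf z=z$, Lemma~\ref{le:susy} shows that the two brackets in \eqref{twosided} are $[f_{x-1}]$ and $[f_{N-x}]$. Also $\E G_{xx}=\partial_{w_x}Z$ and $\partial_{w_x}F_x=\frac{m}{1-ms}[\Gamma]$. By \eqref{pompeiu},
\begin{equation}\label{repG}
\E G_{xx}=m+\int_\Sigma\frac{\chi}{\Lambda}\,f_{x-1}f_{N-x}\ud\lambda .
\end{equation}
The right-hand side of \eqref{dual} involves $w$ only through $w-ib$. By Gaussian integration by parts, inserting the factor $ib_x=m+t_x$ therefore has the same effect as applying $\sum_yS_{xy}\partial_{w_y}$. Using \eqref{pompeiu} again,
\begin{equation}\label{repSG}
\sum_yS_{xy}\E G_{yy}=\big\langle(m+t)[e^{-V}f_{x-1}f_{N-x}]\big\rangle=m+\int_\Sigma\frac{e^{-V}}{\Lambda}\,f_{x-1}f_{N-x}\ud\lambda .
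\end{equation}
Subtract $m^2$ times \eqref{repSG} from \eqref{repG} and sum over $x$. Since $\sum_xS_{xy}=1$, this gives \eqref{repg}.

For \eqref{repGG}, let $w_y=z_y$ vary in the derivation of \eqref{repG}, keeping $m$ fixed, and use $G_{xy}G_{yx}=-\partial_{z_y}(\mathbf z-H_N)^{-1}_{xx}$. The derivative replaces the factor $e^{-V}$ at site $y$ by $\Lambda\chi$. By \eqref{intertwine}, it thus replaces $f_{N-x}$ by $\Lambda K^{y-x-1}P(\chi f_{N-y})$.
\end{proof}

\section{Analysis of the transfer operator}\label{ana}

We write $\|\cdot\|$ for the norm of $L^2(\Sigma,|\mathrm d\lambda|)$ and for the corresponding operator norm. Powers of $W$ are counted using the scaling relations, valid for $\nu>0$,
\[
\big\||\lambda|^je^{-\nu|\lambda|^2}\big\|=C_j\nu^{-(j+1)/2},\qquad 
\int_\Sigma|\lambda|^je^{-\nu|\lambda|^2}|\mathrm d\lambda|=C_j'\nu^{-(j+2)/2}.
\]

\subsection{Operator norm bound}

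\begin{prop}\label{prop:gap}
If $c_0$ is small enough, then $\|P\|\le1$ and $\|K\|\le\theta:=1-c/W$.
\end{prop}

\begin{proof}
We first show that, for some $\delta=\delta(E)>0$,
\begin{equation}\label{potential}
|e^{-V}|\le(1+C|z-E|)\,e^{-\delta\xi^2}.
\end{equation}
Let $z=E$ and $\vartheta=\alpha+\pi/6$, so that $\sin\vartheta>1/2$. As $\xi$ runs over $\R$, the point $(e^{i\vartheta}-\xi)^{-1}$ stays on the circle with centre $-i/(2\sin\vartheta)$ and radius $1/(2\sin\vartheta)$. Hence
\[
\frac1\xi\,\frac{\mathrm d}{\mathrm d\xi}\Re v(s)
=\Re\Big[e^{-i\pi/3}\Big(1-\frac{m^2}{1-ms}\Big)\Big]
=\frac12-\Re\frac{e^{-i\vartheta}}{e^{i\vartheta}-\xi}\ge1-\frac1{2\sin\vartheta}=:4\delta .
\]
Moving $z$ changes the second expression by $O(|z-E|)$, uniformly in $\xi$. So $\Re v(s)\ge\delta\xi^2$ throughout the disc. For the other variable, put $y=\eta^2+2\eta\Im m$. Then
\[
|e^{v(t)}|^2=\big(1+y+(|m|^2-1)\eta^2\big)e^{-y}\le1+C|z-E|,
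\]
which proves \eqref{potential}.

In the coordinates $(\xi,\eta)$, $P$ is the Fourier multiplier $\exp(-(e^{i\pi/3}k_1^2+k_2^2)/2W^2)$. Its modulus is at most $\exp(-k_1^2/4W^2)\le1$. By Plancherel's theorem and \eqref{potential},
\[
\|K\|\le\Big(1+\frac{Cc_0}W\Big)\big\|e^{\partial_\xi^2/4W^2}e^{-\delta\xi^2}\big\|=\Big(1+\frac{Cc_0}W\Big)\|A\|^{1/2},
\qquad A=e^{-\delta\xi^2}e^{\partial_\xi^2/2W^2}e^{-\delta\xi^2}.
\]
Here $A$ is the harmonic Kac operator on $L^2(\R)$ (cf.\ \cite{Hel}). Its kernel is positive and symmetric, and $e^{-\nu\xi^2}$ with $\nu=\sqrt{\delta^2+\delta W^2}$ is a positive eigenfunction. By the Schur test, $\|A\|$ equals the corresponding eigenvalue:
\[
\|A\|=\big(1+2(\nu+\delta)/W^2\big)^{-1/2}\le\big(1+2\sqrt\delta/W\big)^{-1/2}.
\]
It remains to take $c_0$ small.
\end{proof}

We use \eqref{intertwine} to extend $\cT$ to the functions $f+\Lambda h$ with $f$ admissible and $h\in L^2$. For functions equal to $1$ at the origin let $\dist(f,f')=\|(f-f')/\Lambda\|$. Proposition~\ref{prop:gap} says that
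\begin{equation}\label{contraction}
\dist(\cP f,\cP f')\le\dist(f,f'),\qquad \dist(\cT f,\cT f')\le\theta\dist(f,f').
\end{equation}

\subsection{The top eigenfunction}

Let $\cC=\{\nu\ne0:-\pi/12\le\arg\nu\le(\pi-\alpha)/2\}$. For $\nu$ in this convex cone, $|\Omega_\nu|\le e^{-c|\nu||\lambda|^2}$. Put $q_\nu=(1+\nu/W^2)^{-1}$. Then $q_\nu\nu=(\nu^{-1}+W^{-2})^{-1}$ again lies in $\cC$. Since $\arg\mu(E)=\pi/2-\alpha$, both $\mu$ and $\sqrt\mu$ lie in the interior of $\cC$. Taylor expansion near the origin, together with Gaussian decay away from it, gives
\begin{equation}\label{taylor}
e^{-V}=\Big(1+\frac{m^3}3p_3\Big)\Omega_\mu+O\big(|\lambda|^4e^{-c|\lambda|^2}\big).
\end{equation}
The operator $\cP$ acts explicitly on both leading terms (cf.\ \cite[Section 2]{DLS}).

\begin{lemma}\label{le:gauss}
For $\nu\in\cC$ and $q=q_\nu$,
\[
P\Omega_\nu=q\,\Omega_{q\nu},\qquad \cP\Omega_\nu=\Omega_{q\nu},\qquad \cP(p_3\Omega_\nu)=q^3p_3\Omega_{q\nu}.
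\]
\end{lemma}

\begin{proof}
For a polynomial $\omega$, completing the square gives
\[
P(\omega\Omega_\nu)(\lambda)=\Omega_{q\nu}(\lambda)\,W^2\int_\Sigma\omega(q\lambda+\lambda')\,\Omega_{W^2+\nu}(\lambda')\ud\lambda'.
\]
The weight $W^2\Omega_{W^2+\nu}$ has total mass $q$. Under it $s$, $t$ and $st$ integrate to zero, and the integrals of $s^2$ and $t^2$ cancel. The choices $\omega=1$ and $\omega=p_3/\Lambda=s^2+st+t^2$ give the first and third formulas. The second follows from Lemma~\ref{le:susy} and $[\Omega_\nu]=(1+\tau\nu)\Omega_\nu$, which give $\cP\Omega_\nu=(1+\nu/W^2)P\Omega_\nu$.
\end{proof}

From now on we assume that $W\ge W_0(E)$. (For $W<W_0(E)$ there are no powers of $W$ to track, and all the estimates below hold with $\kappa=\mu$ and $\gamma=q=0$.) Let $\kappa=W\sqrt\mu+O(1)\in\cC$ be a root of $\kappa(\kappa+\mu)=\mu W^2$, and set
\[
q=q_{\kappa+\mu}=1-\frac{\sqrt\mu}{W}+O(W^{-2}),\qquad \gamma=\frac{m^3}{3}\,\frac{q^3}{1-q^3}=O(W),\qquad u_0=(1+\gamma p_3)\Omega_\kappa .
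\]
These constants are chosen so that
\begin{equation}\label{params}
q(\kappa+\mu)=\kappa,\qquad q^3(\gamma+m^3/3)=\gamma .
\end{equation}
We have $|u_0|\le Ce^{-cW|\lambda|^2}$. Decreasing the constant in the definition of $\theta$ if necessary, we also have $|q|\le\theta$.

\begin{prop}\label{prop:u}
The equation $\cT u=u$ has a solution $u=u_0+\Lambda r$ with $\|r\|\le C/W$.
\end{prop}

\begin{proof}
By \eqref{taylor},
\[
e^{-V}u_0=\big(1+(\gamma+m^3/3)p_3\big)\Omega_{\kappa+\mu}+O\big((|\lambda|^4+W|\lambda|^6)e^{-cW|\lambda|^2}\big).
\]
By Lemma~\ref{le:gauss} and \eqref{params}, $\cP$ maps the first term on the right exactly to $u_0$. The second term, divided by $\Lambda$, has norm $O(W^{-2})$. So $\cT u_0=u_0+\Lambda h$ with $\|h\|\le CW^{-2}$. Take $r=\sum_{n\ge0}K^nh$.
\end{proof}

\subsection{Convergence to the top eigenfunction}

We measure the convergence in the norm of $L^\infty+\Lambda L^2$,
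\[
\|f\|_*=\inf\big\{\|b\|_\infty+\|h\|:\ f=b+\Lambda h\big\}.
\]
For any fixed $c>0$, the scaling relations and the Cauchy--Schwarz inequality give
\begin{equation}\label{pairing}
\big\|e^{-c|\lambda|^2}f\big\|\le C\|f\|_*,\qquad \int_\Sigma e^{-cW|\lambda|^2}|f|\,|\mathrm d\lambda|\le\frac CW\|f\|_* .
\end{equation}

\begin{prop}\label{prop:conv}
We have $\|u\|_*\le C$, and $\|f_k-u\|_*\le C\theta^k$ for all $k\ge0$.
\end{prop}

\begin{proof}
The first bound follows from Proposition~\ref{prop:u}. Let $n=\lceil W\rceil$, $1\le k\le n$ and $\nu=k\mu$. By \eqref{taylor} and the bound $|\nu-q_\nu\nu|\le Ck^2/W^2$,
\[
|e^{-V}\Omega_{\nu-\mu}-\Omega_\nu|\le C|\lambda|^3e^{-ck|\lambda|^2},\qquad 
|\Omega_{q_\nu\nu}-\Omega_\nu|\le Ck^2W^{-2}|\lambda|^2e^{-ck|\lambda|^2}.
\]
Since $\cP\Omega_\nu=\Omega_{q_\nu\nu}$, it follows from \eqref{contraction} that
\[
\dist(\cT\Omega_{(k-1)\mu},\Omega_{k\mu})\le Ck^{-3/2}+C/W .
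\]
These errors have a bounded sum over $k\le n$, and $f_0=\Omega_0$. By \eqref{contraction} again, $\dist(f_k,\Omega_{k\mu})\le C$ for $k\le n$. In particular $\|f_k-u\|_*\le C$ for these $k$.

Next, $|\Omega_{n\mu}-u_0|\le CW|\lambda|^2e^{-cW|\lambda|^2}$, so $\dist(\Omega_{n\mu},u_0)\le C$ and hence $\dist(f_n,u)\le C$. For $k\ge n$ we obtain $\|f_k-u\|_*\le\dist(f_k,u)\le C\theta^{k-n}$. As $\theta^{-n}\le C$, the proof is complete.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{prf}

Put $I=I(z)=\int_\Sigma Qu^2\ud\lambda$. The estimates of this section are uniform in the disc \eqref{disc}.

\subsection{Proof of Theorem \ref{thm1}}

\paragraph{Convergence to $\rho$}
By \eqref{repg},
\[
N(g_N-m-I)=2\sum_{k=0}^{N-1}\int_\Sigma Qu\,(f_k-u)\ud\lambda+\sum_{x=1}^N\int_\Sigma Q\,(f_{x-1}-u)(f_{N-x}-u)\ud\lambda .
\]
Writing $u=u_0+\Lambda r$ and using \eqref{pairing}, we get $|\int Quf\ud\lambda|\le CW^{-1}\|f\|_*$ for every $f$. Also $|\int Qff'\ud\lambda|\le C\|f\|_*\|f'\|_*$. By Proposition~\ref{prop:conv}, the first sum is at most $CW^{-1}\sum_k\theta^k\le C$, and the second is at most $CN\theta^{N}$. Thus, for all $N$,
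\begin{equation}\label{finite}
|g_N-m-I|\le C\big(N^{-1}+e^{-cN/W}\big).
\end{equation}
The right-hand side is $O(1/N)$ when $N\ge CW\log W$.

It remains to identify the limit, using the standard fact that $g_N(z)\to g(z)$ for $\Im z>0$ and fixed $W$. To recall the reason: by Wick's formula the $2k$-th moment of $\rho_N$ is a sum of $(2k-1)!!$ terms, each in $[0,1]$ because $S$ is stochastic. These terms converge to their infinite volume counterparts, since $S$ decays exponentially and converges to $(-W^2\Delta+1)^{-1}$ away from the endpoints. Carleman's criterion then gives weak convergence.

By \eqref{finite}, $m+I$ is a uniform limit of holomorphic functions, so it is the analytic continuation of $g$ to the disc. Therefore $\rho(E)=\rho_{\rm s.c.}(E)-\Im I(E)/\pi$, and \eqref{finite} gives the first estimate of the theorem.

\paragraph{Semicircle law}
The second estimate follows once we show that
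\begin{equation}\label{Ibound}
|I|\le CW^{-2}.
\end{equation}
By Proposition~\ref{prop:u},
\[
\Big|I-\int_\Sigma Qu_0^2\ud\lambda\Big|\le C\big(\|\Lambda u_0\|\,\|r\|+\|r\|^2\big)\le CW^{-2}.
\]
Expand $Q=Q_0+Q_1+O(|\lambda|^2)$, where $Q_0=\frac{m^3}{\mu}\frac{s+t}{s-t}$, and $Q_1$ is homogeneous of degree one and odd under $\lambda\mapsto-\lambda$. Then
\[
Qu_0^2=Q_0\Omega_{2\kappa}+(Q_1+2\gamma p_3Q_0)\Omega_{2\kappa}+O\big((|\lambda|^2+W|\lambda|^4+W^2|\lambda|^6)e^{-cW|\lambda|^2}\big).
\]
The integral of the last term is $O(W^{-2})$. The middle term is odd and integrates to zero. The first term integrates to zero as well, by \eqref{pompeiu} with $\omega=st$:
\[
\int_\Sigma\frac{s+t}{s-t}\,\Omega_{2\kappa}\ud\lambda=\big\langle st\,[\Omega_{2\kappa}]\big\rangle=2\kappa\int_\Sigma st\,\Omega_{2\kappa}\ud\lambda=0 .
\]
This proves \eqref{Ibound} and Theorem~\ref{thm1}.\qed

\subsection{Proof of Theorem \ref{thm2}}

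\paragraph{Derivatives}
By \eqref{finite} and \eqref{Ibound}, $|g_N-m|\le C/W$ in the disc \eqref{disc}. Cauchy's estimate gives
\[
|g_N^{(n)}(E)|\le|m^{(n)}(E)|+CW^{-1}n!\,(W/c_0)^n\le C^nn!\,W^{n-1},
\]
and part 2 follows by taking imaginary parts.

\paragraph{Off-diagonal decay}
Let $x<y$ and $n=y-x-1$. The right-hand side of \eqref{repGG} is $\mathcal B(f_{x-1},f_{N-y})$, where
\[
\mathcal B(f,f')=\int_\Sigma\chi f\cdot K^nP(\chi f')\ud\lambda .
\]
The form $\mathcal B$ is symmetric, and $|\mathcal B(f,f')|\le C\theta^n\|f\|_*\|f'\|_*$ by \eqref{pairing}.

Proposition~\ref{prop:u} and \eqref{taylor} give
\[
\|\chi u-m^2\Omega_{\kappa+\mu}\|\le CW^{-1},\qquad \|e^{-V}\Omega_\kappa-\Omega_{\kappa+\mu}\|\le CW^{-2}.
\]
Since $P\Omega_{\kappa+\mu}=q\Omega_\kappa$, the second bound implies $\|K\Omega_\kappa-q\Omega_\kappa\|\le CW^{-2}$. Iterating, and recalling that $\|K\|,|q|\le\theta$, we find
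\[
\big\|K^nP(\chi u)-m^2q^{n+1}\Omega_\kappa\big\|\le C\theta^n\big(W^{-1}+nW^{-2}\big)\le CW^{-1}\theta^{n/2}.
\]
Together with \eqref{pairing}, this yields $|\mathcal B(f,u)|\le CW^{-1}\theta^{n/2}\|f\|_*$ for every $f$. Now write
\[
\mathcal B(f_{x-1},f_{N-y})=\mathcal B(f_{x-1},u)+\mathcal B(f_{N-y}-u,u)+\mathcal B(f_{x-1}-u,f_{N-y}-u).
\]
By Proposition~\ref{prop:conv}, the first two terms are $O(W^{-1}\theta^{n/2})$. The third is $O(\theta^{N-2})$, which obeys the same bound because $n\le N-2$ and $N\ge CW\log W$. This proves part 1.\qed

\begin{rem}\label{rem:diag}
Letting $w_x=z_x$ vary in the derivation of \eqref{repG} and differentiating gives
\[
\E\, G_{xx}^2=m^2+2\int_\Sigma\frac{m\chi}{(1-ms)\Lambda}\,f_{x-1}f_{N-x}\ud\lambda .
\]
If $x$ is at distance at least $CW\log W$ from both endpoints, then $f_{x-1}$ and $f_{N-x}$ are within $C/W$ of $u_0$ in the metric $\dist$, and the integral is $O(W^{-1/2})$. As $|m(E)|=1$, part 1 of Theorem~\ref{thm2} cannot hold for $x=y$.
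\end{rem}

\end{document}
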